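\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\swapnumbers
\newtheoremstyle{stat}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{para}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{stat}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{para}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
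\newcommand{\hel}{\mathbin{\llcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof for mass minimizing $G$ chains]{A short proof of the existence of Hausdorff mass minimizing $G$ chains in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff measure, normed spaces, rectifiable chains, Plateau problem}
\subjclass[2020]{Primary 49Q15, 49Q20, 52A21; Secondary 49J45, 52A38}

\begin{abstract}
Th.~De Pauw and I.~Vasilyev solved the Plateau problem for the Hausdorff mass of rectifiable $G$ chains of dimension 2 or of codimension 1 in a finite dimensional normed space. We give a short proof of their theorem. Lower semicontinuity is inherited from the Euclidean case, because the Busemann--Hausdorff density can be built from Euclidean densities by taking limits, sums and suprema. In dimension 2 this comes from maximizing a quadratic form on a simplex. Compactness of minimizing sequences comes from a radial map with Lipschitz constant close to 1.
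\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Let $(X,\|\cdot\|)$ be a normed space of finite dimension $n$, let $1\leq m\leq n-1$, and let $G$ be a complete normed Abelian group. An $m$ dimensional rectifiable $G$ chain $T$ is carried by a countably rectifiable set $A$, on which it has a $G$ valued multiplicity $g$. Its Hausdorff mass is $\cM_H(T)=\int_A|g|\,d\cH^m_{\|\cdot\|}$. The Plateau problem for a compactly supported rectifiable cycle $B$ of dimension $m-1$ reads
\begin{equation*}
(\cP)\begin{cases}
\text{minimize }\cM_H(T)\\
\text{subject to }T\in\cR^{\mathrm{loc}}_m(X,G)\text{ and }\partial T=B\,.
\end{cases}
\end{equation*}
For a Euclidean norm it was solved by {\sc H.~Federer} and {\sc W.H.~Fleming} \cite{FF} when $G=\Z$, by {\sc Fleming} \cite{FLE} when $G$ is finite, and by {\sc B.~White} \cite{WHI.def,WHI.rec} when $G$ has compact balls and contains no nonconstant path of finite length. Their compactness and rectifiability theorems are insensitive to the choice of the norm. The direct method needs two more facts: mass must be lower semicontinuous, and minimizing sequences must not escape to infinity. In Euclidean space both are proved with projections of Lipschitz constant 1, and a general norm has too few of these.

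{\sc H.~Busemann} \cite{BUS.49} proved that the density of $\cH^{n-1}_{\|\cdot\|}$ is convex, which yields projections onto hyperplanes that do not increase area. {\sc D.~Burago} and {\sc S.~Ivanov} \cite{BI} proved that the density of $\cH^2_{\|\cdot\|}$ has a convex extension, and that flat discs minimize area among surfaces, orientable or not. In that case projections that do not increase area may fail to exist, as shown by {\sc I.~Vasilyev} \cite{VAS}.

Starting from \cite{BUS.49} and \cite{BI}, {\sc Th.~De Pauw} and {\sc Vasilyev} \cite{DPV} proved the following for $m=2$ and for $m=n-1$: \emph{$\cM_H$ is lower semicontinuous under flat convergence for every $G$, and $(\cP)$ has a solution for the same groups as in the Euclidean case.} Their tool is the density contractor, a probability measure on linear maps which replaces a single projection. For $m=2$ they construct it for polyhedral norms from the Burago--Ivanov inequality, and pass to the limit by means of tightness estimates. They then reach lower semicontinuity either through a triangle inequality for polyhedral cycles and two approximation theorems, or through a new integral geometric measure. Existence follows by slicing, coning and a diagonal argument, after {\sc L.~Ambrosio} and {\sc T.~Schmidt} \cite{AS}.

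We prove the same theorem, see \ref{main}, from three observations.
\begin{enumerate}
\item[(1)] \emph{There is a map with Lipschitz constant at most $b/(b-a)$ that fixes the ball of radius $a$ and vanishes off the ball of radius $b$.} This makes every minimizing sequence totally bounded in the flat norm, see \ref{direct}.
\item[(2)] \emph{Euclidean mass is lower semicontinuous for all inner products on $X$ at once.} Letting the inner product degenerate, we obtain lower semicontinuity for the integrand $|\la\cdot,\omega\ra|$ whenever $\omega$ is a simple covector. Sums and suprema preserve the property, see \ref{criterion}.
\item[(3)] \emph{The density of $\cH^m_{\|\cdot\|}$ is a supremum of finite sums of such integrands.} For $m=2$ this follows from the first order condition at a maximum of a quadratic form, see \ref{polygon}. For $m=n-1$ it is Busemann's theorem, whose short classical proof we include, see \ref{busemann}.
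\end{enumerate}
We take for granted the Euclidean theory of flat chains, the area formula and, in codimension 1, the Brunn--Minkowski inequality. No result of \cite{DPV} or \cite{BI} is used. With little extra work we also recover the density contractors, \ref{contractors}, and the minimizer in the convex hull of its boundary, \ref{hull}. We do not discuss the integral geometric measure of \cite{DPV}.

Several ingredients have antecedents. Formula \eqref{eq.two}, which gives (3) for $m=2$, is essentially \cite[Proposition 2.2]{BI}, and it was written as a maximum over probability measures by {\sc A.~Bernig} \cite{BER}. Both papers derive it from Minkowski's inequality for mixed volumes. Our proof avoids that inequality; it is in the spirit of the variational proof of Minkowski's existence theorem for polytopes, and of \cite{MS}. The lower semicontinuity of integrands $|\la\cdot,\omega\ra|$ is usually obtained by slicing, compare \cite{CDMS}. Treating suprema by localization is a standard device, compare \cite[Lemma 2.35]{AFP}. The idea that minimality itself forces tightness comes from \cite{AS}.

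\section{Preliminaries}

We fix an inner product $x\cdot y$ on $X$, with norm $|\cdot|$. Lipschitz constants and the balls $\bB_r=\{x:\|x\|\leq r\}$ refer to $\|\cdot\|$. The volume of the Euclidean unit ball of $\R^m$ is $\balpha(m)$.

\begin{Empty}[Flat and rectifiable chains]\label{chains}
We refer to \cite{FLE,WHI.def,DPH}, and to the summary in \cite[\S1]{WHI.rec}. The group $\cF_m(X,G)$ of flat chains is the completion of the group of polyhedral $G$ chains in the flat norm $\cF$. Convergence of chains always refers to $\cF$. The boundary $\partial$ is continuous, the Euclidean mass $\cM$ is lower semicontinuous, and $\cF\leq\cM$. A chain $T$ of finite mass has restrictions $T\hel E$ to Borel sets, and $\mu_T(E)=\cM(T\hel E)$ is a finite Borel measure.

We call $T$ \emph{rectifiable} if it has finite mass and $\mu_T$ is concentrated on a countably $m$ rectifiable set $A$. Then $T$ is described by a field $\vec T$ of unit simple $m$ vectors tangent to $A$ and a multiplicity $g:A\to G\setminus\{0\}$, and $\mu_T=|g|\,\cH^m_{|\cdot|}\hel A$. The masses $\cM_H$ and $\cM$ are comparable. The compactly supported rectifiable chains form the group $\cR_m(X,G)$. The flat chains that agree in each bounded open set with a member of $\cR_m(X,G)$ form $\cR_m^{\mathrm{loc}}(X,G)$. Its members of finite Hausdorff mass are exactly the rectifiable chains.

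A cycle in $\cR_{k-1}(X,G)$ bounds a cone, which belongs to $\cR_k(X,G)$ and can be taken in the convex hull of the support of the cycle. For a 0 dimensional chain $B$, the equation $\partial B=0$ means that its coefficients add up to 0. We use the following classical facts.
\begin{enumerate}
\item[(1)] \emph{If $T_j\to T$, all of finite mass, and $U$ is open, then $\mu_T(U)\leq\liminf_j\mu_{T_j}(U)$.} This is the lower semicontinuity of $\cM$ applied to the restrictions to $\{x:\operatorname{dist}(x,X\setminus U)>r\}$, which converge along a subsequence for almost every $r>0$; see \cite[\S\S2--4]{FLE}.
\item[(2)] \emph{A Lipschitz map $f:X\to X$ induces a continuous homomorphism $f_\#$ commuting with $\partial$. If $T$ is rectifiable, then $f_\#T$ is rectifiable, depends only on $f|_{\spt T}$, is supported in the closure of $f(\spt T)$, and satisfies $\cM_H(f_\#T)\leq(\Lip f)^m\cM_H(T)$.} See \cite{DPH}.
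\item[(3)] \emph{If the closed balls of $G$ are compact and $r,\lambda<\infty$, then the flat chains with $\spt T\subseteq\bB_r$ and $\cM(T)+\cM(\partial T)\leq\lambda$ form a compact set.} See \cite[\S7]{FLE} and \cite{WHI.def}.
\item[(4)] \emph{If $G$ is a White group, i.e.\ contains no nonconstant path of finite length, then every $m$ dimensional flat chain of finite mass is rectifiable.} See \cite[Theorem 7.1]{WHI.rec}.
\end{enumerate}
Another inner product gives an equivalent flat norm. It therefore gives the same chains, convergent sequences, restrictions, carrying sets and multiplicities.
\end{Empty}

\begin{Empty}[Locally compact groups]\label{proper}
In \cite{DPV} the hypothesis under which \ref{chains}(3) is applied is called local compactness of the normed group. This has to be understood as compactness of closed balls. Indeed the conclusion of \ref{chains}(3), applied to the multiples of one simplex, implies that these balls are compact. Moreover the existence theorem itself is false if one only asks that $0$ have a compact neighborhood, see \ref{example}.
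\end{Empty}

\begin{Empty}[Integrands and densities]\label{density}
An \emph{integrand} is a continuous function $\phi\geq0$ on the cone of simple $m$ vectors of $X$ such that $\phi(t\xi)=|t|\phi(\xi)$ for $t\in\R$. For $T$ rectifiable and $E$ Borel we put
\[
\cM_\phi(T,E)=\int_E\phi(\vec T)\,d\mu_T\,.
\]
The \emph{Busemann--Hausdorff density} of a norm $\nu$ on $X$ is the integrand defined, for independent $v_1,\dots,v_m$, by
\begin{equation}\label{eq.psi}
\psi_\nu(v_1\wedge\dots\wedge v_m)=\frac{\balpha(m)}{\cL^m\{t\in\R^m:\nu(t_1v_1+\dots+t_mv_m)\leq1\}}\,.
\end{equation}
Its continuity is clear in polar coordinates. If $\nu$ comes from an inner product $q$, the right side equals $\det(q(v_i,v_j))^{1/2}$. By the area formula \cite{BUS.47,KIR}, $\cH^m_\nu\hel A=\psi_\nu(\vec T)\,\cH^m_{|\cdot|}\hel A$, so that
\begin{equation}\label{eq.area}
\cM_{\psi_\nu}(T,E)=\int_{A\cap E}|g|\,d\cH^m_\nu\,.
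\end{equation}
We abbreviate $\psi=\psi_{\|\cdot\|}$. Thus $\cM_H(T)=\cM_\psi(T,X)$.
\end{Empty}

\section{Plateau problem}

\begin{Lemma}\label{cutoff}
Given $0<a<b$, there is a map $f_{a,b}:X\to\bB_b$ which is the identity on $\bB_a$, vanishes off $\bB_b$, and satisfies $\Lip f_{a,b}\leq b/(b-a)$.
\end{Lemma}

\begin{proof}
Put $h(t)=\min\{1,(b-t)^+/(b-a)\}$ and $f(x)=h(\|x\|)x$. Let $\|x\|\leq\|y\|$. If $\|x\|\geq b$ then $f(x)=f(y)=0$. Otherwise
\begin{align*}
\|f(y)-f(x)\|&\leq h(\|y\|)\,\|y-x\|+\big|h(\|y\|)-h(\|x\|)\big|\,\|x\|\\
&\leq\Big(\frac{b-\|x\|}{b-a}+\frac{\|x\|}{b-a}\Big)\|y-x\|\,.\qedhere
\end{align*}
\end{proof}

\begin{Theorem}\label{direct}
Suppose that
\begin{enumerate}
\item[(A)] $G$ is a White group whose closed balls are compact;
\item[(B)] $B\in\cR_{m-1}(X,G)$ is a cycle;
\item[(C)] $\cM_H$ is lower semicontinuous on the $m$ dimensional rectifiable chains.
\end{enumerate}
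Then $(\cP)$ has a solution. In fact every minimizing sequence has a subsequence converging to a solution.
\end{Theorem}

\begin{proof}
The infimum $\gamma$ of $(\cP)$ is finite because $B$ bounds a cone. Let $(T_j)_j$ be a minimizing sequence. Dropping finitely many terms, we may suppose that the $T_j$ are rectifiable with bounded masses. Fix $a$ such that $\spt B$ is interior to $\bB_a$, let $r>a$, and put $R_j=T_j\hel(X\setminus\bB_r)$.

By \ref{chains}(2) the chain $(f_{a,r})_\#T_j=(f_{a,r})_\#(T_j\hel\bB_r)$ has boundary $B$. Hence $\gamma\leq(1-a/r)^{-m}\cM_H(T_j\hel\bB_r)$, and therefore
\[
\limsup_j\cM_H(R_j)\leq\eps(r):=\gamma-(1-a/r)^m\gamma\,.
\]
The chains $T_j'=(f_{r,2r})_\#T_j$ have support in $\bB_{2r}$, boundary $B$ and bounded masses. By \ref{chains}(3) they lie in a compact set. Since $T_j-T_j'=R_j-(f_{r,2r})_\#R_j$, we have
\[
\limsup_j\cM_H(T_j-T_j')\leq(1+2^m)\,\eps(r)\,.
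\]
Now $\eps(r)\to0$ as $r\to\infty$, and $\cF$ is at most a constant times $\cM_H$. So $\{T_1,T_2,\dots\}$ is totally bounded in the complete space $\cF_m(X,G)$, and a subsequence converges to some $T$. This chain has boundary $B$ and finite mass. It is rectifiable by \ref{chains}(4), and $\cM_H(T)\leq\gamma$ by (C).
\end{proof}

\section{A criterion for lower semicontinuity}

In this section $G$ is any complete normed Abelian group.

\begin{Definition}
An integrand $\phi$ is \emph{admissible} if
\[
\cM_\phi(T,U)\leq\liminf_j\cM_\phi(T_j,U)
\]
whenever $U\subseteq X$ is open and $T,T_1,T_2,\dots$ are rectifiable chains with $T_j\to T$ and $\sup_j\cM(T_j)<\infty$.
\end{Definition}

If $\psi$ is admissible then \ref{direct}(C) holds. Indeed, in checking lower semicontinuity one may suppose that $\cM_H(T_j)$ has a finite limit, and then $\cM(T_j)$ is bounded.

\begin{Theorem}\label{criterion}
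The following integrands are admissible:
\begin{enumerate}
\item[(1)] finite sums of admissible integrands, and limits of admissible integrands that converge uniformly on unit simple $m$ vectors;
\item[(2)] $\xi\mapsto|\la\xi,\alpha_1\wedge\dots\wedge\alpha_m\ra|$, for any $\alpha_1,\dots,\alpha_m\in X^*$;
\item[(3)] any integrand which is the pointwise supremum of a family of admissible ones.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The case of sums is clear. For limits, note that if $|\phi-\phi'|\leq\eps$ on unit simple $m$ vectors then $|\cM_\phi(S,U)-\cM_{\phi'}(S,U)|\leq\eps\cM(S)$ for every rectifiable $S$.

(2) If $\nu$ is a Euclidean norm then $\psi_\nu$ is admissible: by \eqref{eq.area}, this is \ref{chains}(1) in the Euclidean space $(X,\nu)$. We apply this to the inner products
\[
q_\eps(x,y)=\sum_{k=1}^m\alpha_k(x)\alpha_k(y)+\eps\,x\cdot y\,,\qquad\eps>0\,.
\]
Let $v_1,\dots,v_m$ be orthonormal for $x\cdot y$, let $\xi=v_1\wedge\dots\wedge v_m$, and let $L$ be the matrix $(\alpha_k(v_i))_{i,k}$. The density of $q_\eps$ at $\xi$ is $\det(LL^t+\eps I)^{1/2}$. As $\eps\to0$ it tends to $|\det L|=|\la\xi,\alpha_1\wedge\dots\wedge\alpha_m\ra|$, uniformly in $\xi$ because $L$ stays bounded. So (1) applies.

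(3) First let $\phi=\max\{\phi_1,\phi_2\}$ with $\phi_1,\phi_2$ admissible, and let $U,T,T_j$ be as in the definition. Split $U$ into Borel sets $E_1,E_2$ such that $\phi(\vec T)=\phi_i(\vec T)$ holds $\mu_T$ almost everywhere on $E_i$. Any compact sets $K_i\subseteq E_i$ have disjoint open neighborhoods $U_i\subseteq U$, whence
\[
\cM_\phi(T,K_1\cup K_2)\leq\sum_{i=1}^2\cM_{\phi_i}(T,U_i)\leq\liminf_j\sum_{i=1}^2\cM_{\phi_i}(T_j,U_i)\leq\liminf_j\cM_\phi(T_j,U)\,.
\]
By inner regularity of $\mu_T$, $\phi$ is admissible. By induction so is any finite maximum of admissible integrands.

Now let the integrand $\phi$ be the supremum of admissible integrands $\phi_i$, $i\in I$, and let $\eps>0$. Finitely many of the open sets $\{\phi_i>\phi-\eps\}$ cover the compact set of unit simple $m$ vectors. Thus $\phi$ is a uniform limit of finite maxima on this set, and (1) applies.
\end{proof}

\section{The density in dimension 2 and in codimension 1}

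Let $\Delta_N=\{p\in[0,1]^N:p_1+\dots+p_N=1\}$.

\begin{Lemma}\label{polygon}
Let $u_1,\dots,u_N$ span $\R^2$, and put $K=\{x\in\R^2:|\det(u_i,x)|\leq1\text{ for all }i\}$. Then
\[
\max_{p\in\Delta_N}\sum_{i,j=1}^Np_ip_j|\det(u_i,u_j)|=\frac{2}{\cL^2(K)}\,.
\]
\end{Lemma}

\begin{proof}
Let the maximum $c>0$ be attained at $p$. Consider the sum of segments $Z=\sum_j[-p_ju_j,p_ju_j]$, and put
\[
h_i=\max_{x\in Z}|\det(u_i,x)|=\sum_jp_j|\det(u_i,u_j)|\,.
\]
The derivative of the quadratic form at $p$ in the direction $e_i-p$ is $2(h_i-c)$. Hence $h_i\leq c$ for all $i$, which means that $Z\subseteq cK$. Since $\sum_ip_ih_i=c$, we have $h_i=c$ whenever $p_i>0$.

As $c>0$, the polygon $Z$ has nonempty interior. Like that of any such sum of segments, its boundary is made of two opposite translates of each segment $[-p_iu_i,p_iu_i]$ with $p_i>0$, laid end to end. These two translates lie on the lines $\det(u_i,\cdot)=\pm h_i=\pm c$. So every side of $Z$ is defined by one of the inequalities that define $cK$, and therefore $Z=cK$. Furthermore the triangle with vertex 0 over either translate has area $p_ic$. Adding up these triangles gives $2c=\cL^2(Z)=c^2\cL^2(K)$.
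\end{proof}

\begin{Theorem}[Burago--Ivanov, Bernig]\label{two}
Let $m=2$ and let $\alpha_1,\alpha_2,\dots$ be dense in the unit ball of $X^*$. For every simple 2 vector $\xi$,
\begin{equation}\label{eq.two}
\psi(\xi)=\frac{\balpha(2)}{2}\,\sup_N\,\max_{p\in\Delta_N}\sum_{i,j=1}^Np_ip_j\,|\la\xi,\alpha_i\wedge\alpha_j\ra|\,.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\xi=v\wedge w\neq0$ and put $u_i=(\alpha_i(w),-\alpha_i(v))\in\R^2$. Then
\[
\det(u_i,(s,t))=\alpha_i(sv+tw)\quad\text{and}\quad\det(u_i,u_j)=\la\xi,\alpha_i\wedge\alpha_j\ra\,.
\]
For $N$ large, $u_1,\dots,u_N$ span $\R^2$. By \ref{polygon} the maximum in \eqref{eq.two}, which is nondecreasing in $N$, then equals $2/\cL^2(K_N)$, where $K_N=\{(s,t):|\alpha_i(sv+tw)|\leq1\text{ for }i\leq N\}$. These polygons decrease to $\{(s,t):\|sv+tw\|\leq1\}$, and we conclude by \eqref{eq.psi}.
\end{proof}

The next proof is Busemann's \cite{BUS.49}, in the form for log-concave functions that goes back to {\sc K.~Ball} \cite{BAL}.

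\begin{Theorem}[Busemann]\label{busemann}
If $m=n-1$ then $\psi$ is a norm on $\bigwedge_mX$.
\end{Theorem}

\begin{proof}
Every $m$ vector is simple, and only the triangle inequality for two independent ones needs proof. If $m=1$ then $\psi=\|\cdot\|$, so let $m\geq2$. Two distinct hyperplanes meet in dimension $m-1$, so the two $m$ vectors can be written $\eta\wedge x$ and $\eta\wedge y$ with $\eta=v_1\wedge\dots\wedge v_{m-1}$. For $z$ in the plane spanned by $x$ and $y$, put
\[
F(z)=\cL^{m-1}\Big\{\tau\in\R^{m-1}:\Big\|z+\sum_i\tau_iv_i\Big\|\leq1\Big\}\,,\qquad I(z)=\int_0^\infty F(rz)\,dr\,.
\]
The function $F$ is even, compactly supported and positive near 0. It is log-concave by the Brunn--Minkowski inequality, hence continuous in the interior of its support. By \eqref{eq.psi}, $\psi(\eta\wedge z)=\balpha(m)/(2I(z))$ for $z\neq0$. With $a=I(x)$ and $b=I(y)$, we must therefore show that $I(x+y)\geq(a^{-1}+b^{-1})^{-1}$.

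Define increasing $C^1$ functions $s,t$ of $u\in(0,1)$ by
\[
\int_0^sF(\rho x)\,d\rho=ua\,,\qquad\int_0^tF(\rho y)\,d\rho=ub\,,
\]
so that $F(sx)s'=a$ and $F(ty)t'=b$. Put $\lambda=t/(s+t)$ and $r=st/(s+t)$. Then $r(x+y)=\lambda sx+(1-\lambda)ty$, and by the inequality of arithmetic and geometric means
\[
r'=\lambda^2s'+(1-\lambda)^2t'\geq(\lambda s')^\lambda\big((1-\lambda)t'\big)^{1-\lambda}\,.
\]
Log-concavity, followed by the inequality of geometric and harmonic means, gives
\[
F\big(r(x+y)\big)\,r'\geq(\lambda a)^\lambda\big((1-\lambda)b\big)^{1-\lambda}\geq(a^{-1}+b^{-1})^{-1}\,.
\]
The integral of the left side over $0<u<1$ is at most $I(x+y)$.
\end{proof}

\section{Mass minimizing chains in dimension 2 and in codimension 1}

\begin{Theorem}[De Pauw--Vasilyev]\label{main}
Let $(X,\|\cdot\|)$ be a finite dimensional normed space, let $G$ be a complete normed Abelian group, and let $m=2$ or $m=\dim X-1$.
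\begin{enumerate}
\item[(1)] $\cM_H$ is lower semicontinuous under flat convergence on the $m$ dimensional rectifiable $G$ chains, in particular on $\cR_m(X,G)$.
\item[(2)] If $G$ is a White group, locally compact in the sense of \ref{proper}, then $(\cP)$ has a solution for every $B\in\cR_{m-1}(X,G)$ with $\partial B=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $m=2$, formula \eqref{eq.two} exhibits $\psi$ as a supremum of finite sums of integrands of type \ref{criterion}(2). If $m=\dim X-1$, the norm $\psi$ is the supremum of the functions $|\la\cdot,\omega\ra|$ with $\omega$ in its dual unit ball. These are of type \ref{criterion}(2), because every covector of degree $\dim X-1$ is simple. In both cases $\psi$ is admissible by \ref{criterion}. This proves (1), and (2) follows from \ref{direct}.
\end{proof}

The proof is now complete. The rest of the paper consists of complements.

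\begin{Remark}[Density contractors]\label{contractors}
In our notation, a density contractor of \cite{DPV} on an $m$ dimensional subspace $W$ is a Borel probability measure $\theta$ on $\Hom(X,W)$ such that
\[
\phi_W(\xi):=\int\psi\big((\wedge_m\pi)\xi\big)\,d\theta(\pi)\leq\psi(\xi)
\]
for all simple $\xi$, with equality for $\xi\in\bigwedge_mW$. It is shown in \cite{DPV} that the conclusions of \ref{main} hold in any dimension $m$ in which every $W$ has a density contractor. This also follows from \ref{criterion}. Indeed each $\psi\circ\wedge_m\pi$ is of type \ref{criterion}(2). The function $\phi_W$ is the restriction of a seminorm, hence an integrand, and it is admissible by Tonelli's theorem and Fatou's lemma. So $\psi=\sup_W\phi_W$ is admissible.

Formula \eqref{eq.two} also produces density contractors when $m=2$. Choose a basis $w_1,w_2$ of $W$ with $\psi(w_1\wedge w_2)=\balpha(2)/2$. Take probability measures $\sum_ip_i\delta_{\alpha_i}$ that approach the supremum in \eqref{eq.two} at $\xi=w_1\wedge w_2$, and let $\sigma$ be a weak limit point of these on the compact unit ball of $X^*$. Let $\theta$ be the image of $\sigma\otimes\sigma$ under $(\alpha,\beta)\mapsto\alpha(\cdot)w_1+\beta(\cdot)w_2$. Then
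\[
\phi_W(\xi)=\frac{\balpha(2)}{2}\iint|\la\xi,\alpha\wedge\beta\ra|\,d\sigma(\alpha)\,d\sigma(\beta)\,,
\]
so by \eqref{eq.two} $\theta$ is a density contractor. Its support is compact.
\end{Remark}

\section{Convex hulls}

Here $m=n-1$. The following theorem, and the retractions used to prove it, are from \cite{DPV}. We keep track of supports with an $n$ dimensional chain, in place of the constancy theorem.

\begin{Theorem}\label{hull}
If $m=\dim X-1$ in \ref{main}(2), then some solution of $(\cP)$ is supported in the convex hull $C$ of $\spt B$.
\end{Theorem}

\begin{proof}
We may suppose $B\neq0$. Let $W$ be a linear hyperplane. By \ref{busemann} there is $\omega=\alpha_1\wedge\dots\wedge\alpha_m$ with $|\la\cdot,\omega\ra|\leq\psi$ and equality on $\bigwedge_mW$. The projection $\pi$ onto $W$ along $\bigcap_i\ker\alpha_i$ preserves $\omega$, so
\[
\psi\big((\wedge_m\pi)\xi\big)=|\la(\wedge_m\pi)\xi,\omega\ra|=|\la\xi,\omega\ra|\leq\psi(\xi)\,.
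\]
By the area formula $\pi_\#$ does not increase $\cM_H$. By translation, every affine hyperplane has such a projection.

Let $T_0$ be a cone in $C$ with boundary $B$. Let $T\in\cR_m(X,G)$ have boundary $B$, and write $T=T_0+\partial S$ with $S\in\cR_n(X,G)$. Given a closed half space $H\supseteq C$, let $\rho$ be the Lipschitz map equal to the identity on $H$, and to the above projection onto the boundary of $H$ elsewhere. Then $\cM_H(\rho_\#T)\leq\cM_H(T)$. Moreover $\rho_\#T=T_0+\partial(S\hel H)$, because a projection onto a hyperplane annihilates $n$ dimensional chains.

Write $C=\bigcap_kH_k$ with closed half spaces $H_1,H_2,\dots$. By induction the chains $T_0+\partial(S\hel(H_1\cap\dots\cap H_k))$ are rectifiable, with Hausdorff mass at most $\cM_H(T)$. They converge to $T'=T_0+\partial(S\hel C)$, which is supported in $C$ and has boundary $B$. By \ref{chains}(4) and \ref{main}(1), $T'$ is rectifiable and $\cM_H(T')\leq\cM_H(T)$.

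If $(T_j)_j$ is a minimizing sequence and $a$ is as in the proof of \ref{direct}, then the compactly supported chains $(f_{a,a+j})_\#T_j$ form another one. Hence there is a minimizing sequence supported in $C$, and we apply \ref{direct} to it.
\end{proof}

\begin{Example}\label{example}
We finally show that a compact neighborhood of $0$ in $G$ would not suffice in \ref{main}(2). Let $X=\ell_1^2$, $m=1$ and $G=\Z_4\times\Z$, with
\[
|(i,k)|=1+\frac1{1+|k|}\qquad\text{for }(i,k)\neq0\,.
\]
The nonzero values lie in $(1,2]$, so this is a norm, and $G$ is a discrete White group. Put $b=(1,0)$ and let $B$ have coefficient $b$ at each vertex of $[0,1]^2$. It is a cycle since $4b=0$. Orient the sides of the square cyclically and give them the coefficients $(-i,k)$, $i=0,1,2,3$, where $k\geq1$. This chain has boundary $B$ and mass $4+4/(1+k)$. Thus $\inf(\cP)\leq4$.

Suppose that $\partial T=B$ and $\cM_H(T)\leq4$. By the area formula,
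\[
\cM_H(T)=\sum_{l=1}^2\int_\R\Big(\sum_{x\in A,\ x_l=t}|g(x)|\Big)\,dt\,.
\]
For almost every $t\in(0,1)$ the coefficients $\pm g(x)$ of the slice $\partial(T\hel\{x_l<t\})-B\hel\{x_l<t\}$ add up to $-2b=2b$. So the inner sum is at least 2, with equality only if it has a single term and $g(x)=2b$. Since $\cM_H(T)\leq4$, equality holds for almost every $t\in(0,1)$, and the inner sum vanishes for almost every other $t$. Hence $g=2b$ almost everywhere on $A$. But then $2T=0$, whereas $\partial(2T)=2B\neq0$. Thus $(\cP)$ has no solution.
\end{Example}

\end{document}
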